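\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\del}{\delta}
\newcommand{\rest}{\upharpoonright}
\newcommand{\sbf}{\mathbf{s}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\vol}{\operatorname{vol}}

\title{Turbulence and measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine what becomes of Hjorth's theory of turbulence when meager
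sets are replaced by null sets.
(i) For any Polish group action and any probability measure we
characterize classification by countable structures almost everywhere,
and also ergodicity with respect to such invariants.
(ii) Some turbulent action is classifiable almost everywhere for
\emph{every} probability measure.
(iii) Every turbulent action carries a measure for which it is not
essentially countable on any set of positive measure.
(iv) If $G$ has a free probability preserving action which is
classifiable almost everywhere, then all Boolean actions of $G$ have
spatial models.
(v) A separable Fr\'echet space has such an action iff it is nuclear.
(vi) Hjorth's dichotomy fails for measure.
\end{abstract}
\maketitle

Hjorth \cite{H1} proved that the orbits of a turbulent action cannot be
classified by countable structures, even after a meager set is
discarded. He also proved \cite{H2} that for Borel orbit relations
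turbulence is the only obstruction. The older obstruction to
classification by real numbers, ergodicity, works equally well for
category and for measure, and this raises the problem of a measure
version of turbulence. Does every turbulent action carry a probability
measure which witnesses that it is not classifiable? And which property
of a measure makes it a witness?

The closest earlier work known to us is the following. Larson and
Zapletal \cite[Chapter 3]{LZ} gave a sufficient condition for certain
invariant measures to be witnesses, in terms of concentration of
measure. They applied it to the coin tossing measure and some analytic
P-ideals, and noted that for other ideals this particular measure does
not work. Greb\'ik \cite{Gr} characterized classification of the whole
space, for Borel orbit relations of groups with a two-sided invariant
metric. Feldman and Ramsay \cite{FR} showed that a free probability
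preserving action can be essentially countable only if the group is
locally compact (see also \cite{KMPZ}).

Here we answer both questions, for all Polish groups and with no
invariance assumption on the measure. Section one fixes the terminology
and Section two contains two lemmas. The exact criteria are proved in
Section three. In Section four we answer the first question in the
negative, and in Section five we show that it has a positive answer when
countable structures are replaced by countable equivalence relations.
Section six treats free measure preserving actions. The last section
gives examples, one of which refutes the measure form of the dichotomy.

\section{Introduction}

Throughout, $G$ is a Polish group, $\Ga$ is a countable dense subgroup,
and $\Ncal$ is the family of symmetric open neighborhoods of the
identity $e$. The group acts continuously on a Polish space $X$, with
orbit relation $E$. By \cite[Theorem 5.2.1]{BK} this covers all Borel
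actions. A \emph{measure} is a Borel probability measure $\mu$ on $X$,
and a \emph{positive set} is a Borel set of positive measure. We use
freely that analytic sets are measurable and that a measurable map is
Borel on a conull Borel set. Our reference for descriptive set theory is
\cite{K}.

\begin{defn}
Let $B\subset X$ and $U,W\in\Ncal$. A \emph{$U$-chain} in $B$ is a
sequence $x_0,\dots,x_n\in B$ with $x_{i+1}\in Ux_i$. The classes of
points joined by such chains are the \emph{$U$-components} of $B$.
A set $C$ is \emph{$W$-small} if $C\subset Wx$ for every $x\in C$.
The action is \emph{turbulent} if all orbits are dense and meager and,
for every $U\in\Ncal$, all $U$-components of all open sets are somewhere
dense.
\end{defn}

For a countable relational language $L$, let $\Mod(L)$ be the space of
$L$-structures on $\N$. Isomorphism, written $\cong$, is the orbit
relation of $S_\infty$ on it. A map $f$ is a \emph{homomorphism} from
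$E$ to a relation $F$ if $xEy$ implies $f(x)Ff(y)$, and a
\emph{reduction} if the converse holds as well. We call $E$
\emph{classifiable} if it has a Borel reduction to some
$(\Mod(L),\cong)$, and \emph{essentially countable} if it has one to a
Borel equivalence relation with countable classes. As usual $E_0$ is
eventual equality on $2^\N$; its power $E_0^\N$ is classifiable.

\begin{thm}[Hjorth \cite{H1}, \cite{H2}]\label{hjorth}
\mbox{ }

\textup{(a)} If the action is turbulent, every Baire measurable
homomorphism from $E$ to $\cong$ maps a comeager set into one
isomorphism class.

\textup{(b)} If $E$ is Borel and not classifiable, some turbulent Polish
$G$-space embeds continuously and equivariantly into $X$.
\end{thm}

\begin{defn}
We say that $E$ is \emph{$\mu$-classifiable} if $E\rest A$ is
classifiable for some conull Borel set $A$. We say that $\mu$ is
\emph{$S_\infty$-ergodic} if, for every Borel set $A$, every Borel
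homomorphism from $E\rest A$ to $\cong$ maps almost all of $A$ into
countably many isomorphism classes.
\end{defn}

When all invariant measurable sets are null or conull, ``countably many''
may be replaced by ``one''. Note that if $E$ is $\mu$-classifiable and
$\mu$ is $S_\infty$-ergodic, then $\mu$ is carried by countably many
orbits.

A \emph{Boolean action} is a continuous action of $G$ on the measure
algebra of a standard probability space $(Z,\nu)$. A \emph{spatial model}
of it is a measure preserving Borel action which induces it. A function
$f\in L^\infty(\nu)$ is \emph{$G$-continuous} if
$\|f\circ g-f\|_\infty\to0$ as $g\to e$.

\begin{thm}[{Glasner, Tsirelson and Weiss \cite[Theorem 2.2]{GTW}}]
\label{gtw}
A Boolean action has a spatial model iff the $G$-continuous functions are
dense in $L^2(\nu)$.
\end{thm}

A Boolean action is \emph{whirly} if, for every $U\in\Ncal$, any two
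positive sets are joined by an element of $U$. By \cite{GW} this happens
exactly when there is no nontrivial spatial factor. For an action on
points such a condition is too strong, since disjoint compact sets are
always separated by some $U$. The condition we need forbids only that a
positive set be separated into null pieces.

\begin{defn}
The measure $\mu$ is \emph{locally whirly} if for every positive set $B$
and $U\in\Ncal$, every Borel function $B\to2^\N$ which is constant on the
$U$-components of $B$ takes some value on a positive set.

The measure $\mu$ is \emph{still} if for every $W\in\Ncal$, every
positive set contains a positive set $B$ whose $U$-components are
$W$-small for some $U\in\Ncal$.
\end{defn}

Stillness is the almost everywhere form of Greb\'ik's property (IC)
\cite{Gr}.

\section{Components and cells}

The first lemma is a measure version of Hjorth's orbit continuity lemma
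\cite[Chapter 3]{H1}. It is stated symmetrically, so that it also applies
to the inverse of a reduction.

\begin{lem}\label{cont}
Let Polish groups $G,H$ act continuously on Polish spaces $X,Y$. Let
$\nu$ be a nonzero finite measure on a standard Borel space $Z$, and let
$a:Z\to X$ and $b:Z\to Y$ be Borel maps such that $a(z')\in Ga(z)$
implies $b(z')\in Hb(z)$. For every neighborhood $V$ of the identity in
$H$ there are a positive set $Z'\subset Z$ and $U\in\Ncal$ such that
$$
z,z'\in Z',\ \ a(z')\in Ua(z)\quad\Longrightarrow\quad b(z')\in Vb(z).
$$
\end{lem}

\begin{proof}
Choose a symmetric open neighborhood $V_1$ of the identity with
$V_1^2\subset V$, and write $H=\bigcup_{i\in\N} h_iV_1$. By the
Jankov--von Neumann theorem there is a
$\sigma(\mathbf{\Sigma}^1_1)$-measurable map $r:Ga(Z)\to Z$ with
$x\in Ga(r(x))$. Put $F=b\circ r$. Then $F(ga(z))\in Hb(z)$, so the sets
$$
S_i=\{(z,g): F(ga(z))\in h_iV_1b(z)\}
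$$
cover $Z\times G$. Each $S_i$ is the preimage of an analytic set under a
$\sigma(\mathbf{\Sigma}^1_1)$-measurable map.

Let $\Ical$ be the $\sigma$-ideal generated by the Borel subsets of
$Z\times G$ whose section at almost every $z$ is meager. If a Borel set
is not in $\Ical$, there is a nonempty basic open set $O\subset G$ in
which its sections are comeager for a positive set of $z$
\cite[16.1]{K}. Hence any disjoint family of such Borel sets is
countable. It follows that the completion of the Borel sets by $\Ical$
admits covers, and so is closed under the Souslin operation
\cite[29.13]{K}. In particular it contains every $S_i$.

As $Z\times G\notin\Ical$, some $S_i$ contains a Borel set which is not
in $\Ical$. So there are a positive set $Z'$ and a nonempty open set $O$
such that the section of $S_i$ at each $z\in Z'$ is comeager in $O$. Put
$U=O^{-1}O$. Suppose that $z,z'\in Z'$ and $a(z')=ua(z)$ with $u\in U$.
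The open set $O\cap Ou^{-1}$ is nonempty, so it contains a $g$ with
$(z',g)\in S_i$ and $(z,gu)\in S_i$. The point $F(ga(z'))=F(gua(z))$ then
lies in both $h_iV_1b(z')$ and $h_iV_1b(z)$. Thus $b(z')\in Vb(z)$.
\end{proof}

\begin{lem}\label{cells}
Let $\mu$ be still, $W\in\Ncal$ and $\ep>0$. There are a compact set $K$
with $\mu(K)>1-\ep$ and $U\in\Ncal$ such that the $U$-components of $UK$
are $W$-small.
\end{lem}

\begin{proof}
Choose $W_1\in\Ncal$ with $W_1^3\subset W$. By exhaustion there are
disjoint compact sets $K_1,\dots,K_m$, of total measure greater than
$1-\ep$, and $U_0\in\Ncal$ such that the $U_0$-components of each $K_i$
are $W_1$-small. By compactness we can shrink $U_0$ so that
$U_0K_i\cap K_j=\emptyset$ for $i\ne j$. Then the $U_0$-components of
$K=\bigcup K_i$ are $W_1$-small. Take $U\in\Ncal$ with
$U^3\subset U_0\cap W_1$. If $y_0,\dots,y_n$ is a $U$-chain in $UK$ and
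$y_i\in Uk_i$ with $k_i\in K$, then $k_0,\dots,k_n$ is a $U_0$-chain.
Hence $y_n\in UW_1Uy_0\subset Wy_0$.
\end{proof}

We call the $U$-components of $UK$ \emph{cells}. The relation of lying
in the same cell is analytic. Every cell $C$ is \emph{orbit-open}, which
means that $\{g:gx\in C\}$ is open for each $x\in X$. In particular
every cell in the orbit $Gx$ meets $\Ga x$.

\section{The two criteria}

\begin{thm}\label{still}
The relation $E$ is $\mu$-classifiable iff $\mu$ is still.
\end{thm}

\begin{proof}
Let $f$ be a Borel reduction to $\cong$ on a conull set. Fix
$W\in\Ncal$ and a positive set $A$ on which $f$ is defined. Lemma
\ref{cont}, with $a=f$ and $b$ the identity, gives a positive set
$A'\subset A$ and an open subgroup $N\subset S_\infty$ such that on $A'$
$$
f(x')\in Nf(x)\ \Longrightarrow\ x'\in Wx .
$$
Applied with the roles exchanged, it gives a positive set $B\subset A'$
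and $U\in\Ncal$ such that on $B$, $x'\in Ux$ implies $f(x')\in Nf(x)$.
Since $N$ is a group, $f$ maps each $U$-component of $B$ into one
$N$-orbit. So these components are $W$-small, and $\mu$ is still.

Conversely let $\mu$ be still, and let $(W_j)$ be a decreasing base in
$\Ncal$. Apply Lemma \ref{cells} to $W_j$ and $2^{-j}$, obtaining a
compact set $K_j$ and a family of \emph{$j$-cells}. The set $X_0$ of
points which lie in all but finitely many $K_j$ is conull.

Step 1: The invariants.
For $x\in X_0$ let $M_x$ be the countably infinite set of triples
$t=(\ga,j,C)$, where $\ga\in\Ga$ and $C\subset Gx$ is a $j$-cell. Write
$[t]=\ga C$; this set is orbit-open. Equip $M_x$ with
\begin{enumerate}
\item a unary predicate for each value of $(\ga,j)$;
\item the predicate $[t]\cap O\ne\emptyset$, for each $O$ in a countable
base of $X$;
\item the binary relation $[t]\cap[t']\neq\emptyset$.
\end{enumerate}
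The structure $M_x$ depends only on the orbit of $x$. Each of its
elements has a name $(\ga,j,\beta)$ with $\beta\in\Ga$ and
$\beta x\in C$. Being a name, naming the same element, and satisfying the
relations above are analytic conditions on $x$. Listing the elements by
their first names we get a measurable map $X_0\to\Mod(L)$. It remains to
show that $x,y\in X_0$ are in the same orbit whenever there is an
isomorphism $\iota:M_x\to M_y$.

Step 2: Back and forth.
Call $t=(\ga,j,C)$ \emph{$V$-fine} if $\ga W_j\ga^{-1}\subset V$. In that
case both $[t]$ and $[\iota t]$ are $V$-small. By the definition of
$X_0$,
\begin{itemize}
\item[$(*)$] for every $V\in\Ncal$, each point of $\Ga x$ lies in $[t]$
for some $V$-fine $t\in M_x$, and each point of $\Ga y$ lies in
$[\iota t]$ for some $V$-fine $t\in M_x$.
\end{itemize}
Fix a complete compatible metric $D$ on $G$. For $g\in G$ and $n\ge0$
choose $V(g,n)\in\Ncal$, contained in $W_n$, such that $D(vg,g)<2^{-n}$
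for $v\in V(g,n)$. We construct $g_n,h_n\in\Ga$ and $V(g_n,n)$-fine
elements $s_n\in M_x$ with
$$
g_nx\in[s_n],\qquad h_ny\in[\iota s_n],
$$
$g_{n+1}\in V(g_n,n)g_n$ and $h_{n+1}\in V(h_n,n)h_n$.

Start with $g_0=e$, choose $s_0$ by $(*)$, and take any $h_0\in\Ga$ with
$h_0y\in[\iota s_0]$. Given $g_n,h_n,s_n$, use $(*)$ to find a
$V(h_n,n)$-fine $t$ with $h_ny\in[\iota t]$. Then $[\iota s_n]$ meets
$[\iota t]$, so $[s_n]$ meets $[t]$. The intersection $[s_n]\cap[t]$ is
orbit-open and contained in $V(g_n,n)g_nx$. Hence it contains $g_{n+1}x$
for some $g_{n+1}\in\Ga\cap V(g_n,n)g_n$. Choose $s_{n+1}$ by $(*)$. Now
$[t]$ meets $[s_{n+1}]$, and the same argument in the orbit of $y$ gives
$h_{n+1}\in\Ga\cap V(h_n,n)h_n$ with
$h_{n+1}y\in[\iota t]\cap[\iota s_{n+1}]$.

The sequences $g_n$ and $h_n$ converge, say to $g$ and $h$. As
$[s_n]\subset W_ng_nx$ and $[\iota s_n]\subset W_nh_ny$, these sets
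shrink to $gx$ and to $hy$ respectively. By (2) they meet the same basic
open sets. Therefore $gx=hy$.
\end{proof}

\begin{thm}\label{whirly}
The measure $\mu$ is $S_\infty$-ergodic iff it is locally whirly.
\end{thm}

\begin{proof}
Suppose that $B$ is positive and that $\phi:B\to2^\N$ is Borel, is
constant on $U$-components, and has null fibers. Choose $U_1\in\Ncal$
with $U_1^2\subset U$. For $x\in B$ and $\ga\in\Ga$ the function $\phi$
is constant on $B\cap U_1\ga x$. Let $\phi_\ga(x)$ be its value there, or
$\phi(x)$ if this set is empty. The functions $\phi_\ga$ are measurable
and they enumerate $\phi(B\cap Gx)$. Label the point $(\ga,m)$ of
$\Ga\times\N$ by $\phi_\ga(x)$, using one unary predicate for each digit.
The isomorphism type of this structure determines, and is determined by,
the countable set $\phi(B\cap Gx)$. So we have a measurable homomorphism
on $B$ under which every isomorphism class has a null preimage. Thus
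$\mu$ is not $S_\infty$-ergodic.

Now let $\mu$ be locally whirly. Let $f:A\to\Mod(L)$ be a Borel
homomorphism on a positive set, and put $\nu=f_*(\mu\rest A)$. Every
Borel function $\psi:\Mod(L)\to2^\N$ which is invariant under an open
subgroup $N$ takes only countably many values off a $\nu$-null set.
Otherwise $\psi\circ f$ has null fibers on some positive set, and Lemma
\ref{cont} with $V=N$ gives a smaller positive set on whose
$U$-components it is constant.

For $k\ge0$ let $S_\infty$ act diagonally on $Y_k=\Mod(L)\times\N^k$, and
give $Y_k$ the product of $\nu$ and counting measure. Modulo null sets,
the invariant Borel subsets of $Y_k$ are generated by one invariant Borel
function $\psi:Y_k\to2^\N$. Each $\psi(\cdot,\bar a)$ is invariant under
the stabilizer of $\bar a$, which is open. Hence almost all of $Y_k$ is
covered by a countable disjoint family $\Pcal_k$ of positive invariant
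Borel sets which are atoms: an invariant Borel set either almost contains
or almost misses each of them.

Consider the invariant subsets of $Y_k$ defined by atomic formulas,
together with the sets
$$
\{(M,\bar a):\exists b\ (M,\bar ab)\in P'\},\qquad P'\in\Pcal_{k+1}.
$$
There are countably many of these. So for all $M$ outside a $\nu$-null
set, every $(M,\bar a)$ lies in some atom, and its membership in each of
these sets is determined by that atom. For two such structures $M,M'$,
the pairs of tuples $\bar a,\bar a'$ for which $(M,\bar a)$ and
$(M',\bar a')$ lie in the same atom form a back and forth system. Thus
$M\cong M'$ whenever they lie in the same member of $\Pcal_0$.
\end{proof}

\section{Turbulence need not be witnessed by a measure}

Let $\sbf$ be the Fr\'echet space of real sequences $(g_n)_{n\ge1}$ with
$n^pg_n\to0$ for every $p\in\N$. Write $\|t\|$ for the distance from $t$
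to $\Z$. The proof below uses a randomly shifted grid, a device familiar
from approximation algorithms \cite{HM}.

\begin{thm}\label{s}
The action of $\sbf$ on $\R^\N$ by translations is turbulent. For every
measure $\mu$ on $\R^\N$ there is an invariant conull Borel set on which
its orbit relation is Borel reducible to $E_0^\N$.
\end{thm}

\begin{proof}
The subgroup $\sbf$ is dense, Borel and proper, so its cosets are dense
and meager. If $O$ is open and convex and $x\in O$, then subdividing
segments shows that each point of $O\cap(x+\sbf)$ is joined to $x$ by a
$U$-chain in $O$. So the action is turbulent.

For $\theta\in[0,1]$ put
$$
A_\theta=\{x:\ \liminf_{n} n^2\|n^px_n+\theta\|>0
\text{ for every } p\in\N\}.
$$
This is an invariant Borel set. For fixed $x,p,n$, the set of $\theta$
with $\|n^px_n+\theta\|<n^{-2}$ has Lebesgue measure at most $2n^{-2}$.
By the Borel--Cantelli lemma each $x$ lies in $A_\theta$ for almost every
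$\theta$. By Fubini's theorem $\mu(A_\theta)=1$ for some $\theta$.

Let $f_\theta(x)_{p,n}=\lfloor n^px_n+\theta\rfloor$. If $x\in A_\theta$
and $y-x\in\sbf$, then $n^p(y_n-x_n)=o(n^{-2})$. Hence, for each $p$,
$f_\theta(x)_{p,n}=f_\theta(y)_{p,n}$ for all large $n$. Conversely these
equalities give $|y_n-x_n|<n^{-p}$ for all large $n$, and so
$y-x\in\sbf$. Finally, eventual equality on $\Z^\N$ is Borel reducible to
$E_0$ \cite{DJK}.
\end{proof}

Passing to Fourier coefficients, the same proof applies to the action of
$C^\infty(\T)$ on $L^2(\T)$. Thus the singularity of a generic square
integrable function cannot be described by a countable structure, while
that of a random one can, whatever its law.

\begin{cor}
Under the continuum hypothesis, a turbulent orbit relation can have a
universally measurable reduction to $E_0^\N$.
\end{cor}

\begin{proof}
Well order $[0,1]$ in type $\omega_1$ and let $\theta(x)$ be the first
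$\theta$ with $x\in A_\theta$. This function is invariant, so
$x\mapsto(\theta(x),f_{\theta(x)}(x))$ yields a reduction to the product
of equality and $E_0^\N$, and hence to $E_0^\N$. It is Borel on each
$A_\theta$, because $\theta$ has countably many predecessors. Every
measure is carried by one of these sets.
\end{proof}

\section{Turbulent actions are not essentially countable in measure}

We show next that in Theorem \ref{s} one cannot replace $E_0^\N$ by a
countable equivalence relation, for this or any other turbulent action.

\begin{lem}\label{ess}
If $E$ is essentially countable on a positive set, there is $U\in\Ncal$
with the following property. For every $W\in\Ncal$ there is a positive
set on which $y\in Ux$ implies $y\in Wx$.
\end{lem}

\begin{proof}
By \cite{FM} there is a Borel reduction $f$, defined on a positive set,
to the orbit relation of a countable discrete group. We may take its
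action to be continuous. Lemma \ref{cont} with $V$ trivial gives $U$ and
a positive set $B$ on which $y\in Ux$ implies $f(y)=f(x)$. Given $W$,
Lemma \ref{cont} with $a=f$ and $b$ the identity gives a positive subset
of $B$ on which $f(y)=f(x)$ implies $y\in Wx$.
\end{proof}

\begin{thm}\label{survive}
Every turbulent action carries a measure $\mu$ such that $E$ is not
essentially countable on any positive set.
\end{thm}

\begin{proof}
Let $d$ be a compatible right invariant metric on $G$, put $|g|=d(g,e)$,
and let
$$
\rho(x,y)=\inf\{|g|:gx=y\}.
$$
This is a metric on each orbit. By Lemma \ref{ess} it suffices to find
$\mu$ such that, for arbitrarily small $w>0$,
\begin{equation}\label{window}
\text{every positive set contains $y,y'$ with }\ w/2<\rho(y,y')<9w .
\end{equation}

Step 1: Generic points.
For each $x$, some ball $\{y:\rho(x,y)<v\}$ is nowhere dense in $X$.
Indeed $Gx$ is covered by countably many closed nowhere dense sets, and
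by Baire's theorem one of them contains the image of a nonempty open
subset of $G$. For fixed $v$, the set of $x$ whose ball of radius $v$ is
nowhere dense is Borel, since the part of the ball coming from $\Ga$ is
dense in it. So for some $v$ this set is comeager in a nonempty open set
$O_0$. The functions $x\mapsto\rho(x,\ga x)$ are Baire measurable, as
their strict sublevel sets are analytic. Hence there is a $\Ga$-invariant
set $X_0=\bigcap_{n\ge1} D_n$, with each $D_n$ open and dense, such that
\begin{itemize}
\item for $\ga\in\Ga$, the function $x\mapsto\rho(x,\ga x)$ is continuous
on $X_0$;
\item for $x\in X_0\cap O_0$, the $\rho$-ball of radius $v$ about $x$ is
nowhere dense.
\end{itemize}
Fix $x\in X_0\cap O_0$ and a complete metric on $X$.

Step 2: The measure.
We will choose elements $b_n\in\Ga$ and open neighborhoods $O_n$ of $x$,
with $b_nx\in O_{n-1}$. For $s,s'\in2^n$ write
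$$
b^s=b_1^{s_1}\cdots b_n^{s_n},\qquad \del(s,s')=\rho(b^sx,b^{s'}x).
$$
The indices $n$ are divided into consecutive finite \emph{phases}. Each
phase has a \emph{scale} $w\in\{v/4,v/5,v/6,\dots\}$, and each scale is
used infinitely often. Once $b_n$ is chosen, in a phase of scale $w$, we
take $O_n$ so small that the following hold. The closures of $O_n$ and
$b_nO_n$ lie in $O_{n-1}$. For $s\in2^n$, the set $b^sO_n$ lies in $D_n$
and has diameter less than $2^{-n}$. Finally,
\begin{equation}\label{stab}
|\rho(b^sy,b^{s'}y)-\del(s,s')|<w/4
\qquad(y\in O_n\cap X_0,\ s,s'\in2^n).
\end{equation}
Then $\pi(\sigma)=\lim_n b^{\sigma|n}x$ defines a continuous map
$2^\N\to X_0$. Let $\mu$ be the image of the coin tossing measure. For
$s\in2^n$ we have $\pi(s\tau)=b^sy$, where $y\in O_n\cap X_0$ depends
only on $n$ and $\tau$. So by \eqref{stab}
\begin{equation}\label{tail}
|\rho(\pi(s\tau),\pi(s'\tau))-\del(s,s')|<w/4
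\qquad(s,s'\in2^n,\ \tau\in2^\N).
\end{equation}

Step 3: A phase.
Suppose that the construction has reached time $n_0$ and that a phase of
scale $w$ begins. Call a set of extensions of $a\in2^{n_0}$ in $2^n$
\emph{large} if it contains at least $3/4$ of them. The string $a$
\emph{dies} at the first time $n\ge n_0$ when it has no large set of
extensions of $\del$-diameter less than $w$. Before then it is
\emph{alive}. All strings are alive at time $n_0$, and the phase ends
when all have died.

Suppose that some strings are alive at time $n$. For each of them fix a
large set $S^a\subset 2^n$ of $\del$-diameter less than $w$ and an
element $s_a\in S^a$, and put $g_a=b^{s_a}$. Let
$$
R(y)=\max\{\rho(g_ax,g_ay): a\text{ alive}\}.
$$
Choose $U\in\Ncal$ with $|g_aug_a^{-1}|<w$ for all $u\in U$ and all
living $a$. Since $g_ax\in X_0\cap O_0$, the set $\{y:R(y)<v\}$ is
nowhere dense. By turbulence some $U$-chain in $O_n$ leads from $x$ to a
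point outside its closure. After a small perturbation the steps of this
chain are in $\Ga\cap U$. Along the chain $R$ starts at $0$, changes by
less than $w$ at each step, and reaches $v\ge4w$. So there is
$b_{n+1}\in\Ga$ with
$$
b_{n+1}x\in O_n,\qquad 4w\le R(b_{n+1}x)<5w .
$$

For each living $a$ the set $S^a\times\{0\}$ has $\del$-diameter less
than $w$. The set $S^a\times\{1\}$ has $\del$-diameter less than $5w/4$,
by \eqref{stab} if $n>n_0$ and trivially if $n=n_0$. Therefore
\begin{equation}\label{last}
S^a\times\{0,1\}\ \text{ has $\del$-diameter less than } 8w .
\end{equation}
If $a$ attains the maximum in $R(b_{n+1}x)$, the distance between these
two sets exceeds $4w-w-5w/4>w$. Every large set of extensions of $a$ in
$2^{n+1}$ meets both of them, so $a$ dies at time $n+1$. Thus the phase
is finite, and the construction is complete.

Step 4: Proof of \eqref{window}.
Let $B$ be positive and let $w$ be a scale. By the Lebesgue density
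theorem there are a phase of scale $w$, beginning at some time $n_0$, and
$a\in2^{n_0}$ such that $\pi^{-1}B$ has relative measure greater than
$15/16$ in the cylinder of $a$. Say that $a$ dies at time $n_0+k$. By
Fubini's theorem there is $\tau\in2^\N$ for which
$$
T=\{\xi\in2^k:\pi(a\xi\tau)\in B\}
$$
has density greater than $15/16$ in $2^k$. Give $2^k$ the pseudometric
$\rho'(\xi,\xi')=\rho(\pi(a\xi\tau),\pi(a\xi'\tau))$. For $0\le j<k$ let
$S_j\subset2^j$ be the set $S^a$ chosen at time $n_0+j$, with the prefix
$a$ deleted, and put $S_k=S_{k-1}\times\{0,1\}$. Each $S_j$ has density
at least $3/4$ in $2^j$. By \eqref{tail}, \eqref{last} and the death of
$a$,
\begin{enumerate}
\item[(i)] each set $S_j\times\{t\}$, $t\in2^{k-j}$, has
$\rho'$-diameter less than $9w$;
\item[(ii)] each subset of $2^k$ of density at least $3/4$ has
$\rho'$-diameter greater than $w/2$.
\end{enumerate}

Assume that no distance in $T$ lies in $(w/2,9w)$. Then $\rho'\le w/2$ is
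an equivalence relation on $T$, and by (i) each set
$T\cap(S_j\times\{t\})$ lies in one class. For $\xi\in2^k$ let
$Q_j(\xi)=2^j\times\{(\xi_{j+1},\dots,\xi_k)\}$, and let $m_j(\xi)$ be
the density of the complement of $T$ in $Q_j(\xi)$. The sequence
$m_k,\dots,m_0$ is a martingale with mean less than $1/16$. By Doob's
maximal inequality
$$
T_0=\{\xi: m_j(\xi)<1/4\text{ for all }j\}
$$
has density greater than $3/4$. For $\xi\in T_0$ put
$$
L_j=T\cap\bigl(S_j\times\{(\xi_{j+1},\dots,\xi_k)\}\bigr).
$$
This set fills more than half of $Q_j(\xi)$. For $j<k$ it therefore fills
more than a quarter of $Q_{j+1}(\xi)$, and so it meets $L_{j+1}$. Since
$L_0=\{\xi\}$ and $L_k=T\cap S_k$, every $\xi\in T_0$ belongs to the
class which contains $T\cap S_k$. So $T_0$ has diameter at most $w/2$,
contrary to (ii).
\end{proof}

\begin{cor}
Suppose that $E$ is Borel and that, for every measure, it is essentially
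countable on a conull set. Then $E$ is classifiable. If $G$ has a
compatible two-sided invariant metric, then $E$ is essentially countable.
\end{cor}

\begin{proof}
The first claim follows from Theorems \ref{hjorth}(b) and \ref{survive}.
In the second case Greb\'ik \cite[Theorem 1.4]{Gr} shows that a
classifiable Borel orbit relation is either essentially countable or
admits a Borel reduction from $E_0^\N$. But $E_0^\N$, the orbit relation
of $(\bigoplus\Z_2)^\N$, is not essentially countable on any set of
positive coin tossing measure. This follows from Lemma \ref{ess}: every
$U$ contains one of the factors $\bigoplus\Z_2$, some $W$ meets this
factor trivially, and every positive set contains two points which differ
by a nonzero element of it.
\end{proof}

\section{Free measure preserving actions}

Call $G$ \emph{measure classifiable} if it has a free Borel action with
an invariant probability measure $\mu$ for which $E$ is
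$\mu$-classifiable. If essential countability is required instead, only
locally compact groups occur \cite{FR}. The next proof adapts the
convexity argument by which Glasner and Weiss \cite{GW} showed that
Boolean actions of non-archimedean groups are spatial. Cells take the
place of open subgroups.

\begin{thm}\label{spatial}
Every Boolean action of a measure classifiable group has a spatial model.
\end{thm}

\begin{proof}
Let $(X,\mu)$ be as in the definition; $\mu$ is still by Theorem
\ref{still}. Let $\kappa$ be the Koopman representation of a Boolean
action on $(Z,\nu)$. Fix a function $f$ on $Z$ with $|f|\le1$, and
$\ep>0$. Choose $W\in\Ncal$ with $\|\kappa(g)f-f\|_2<\ep$ for $g\in W$,
and take $K$ and $U$ from Lemma \ref{cells}.

For $x\in UK$ let $C_x$ be the set of $g$ for which $gx$ is in the cell
of $x$. It is open, and $C_x\subset W$ because the action is free. Let
$F(x)$ be the point of least norm in the closed convex hull, in
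$L^2(\nu)$, of
$$
\{\kappa(g^{-1})f:g\in C_x\}.
$$
Then $|F(x)|\le1$ and $\|F(x)-f\|_2\le\ep$. The map $F$ is measurable,
since the hull is unchanged when $g$ is restricted to $C_x\cap\Ga$. For
$x\in K$ and $u\in U$ we have $C_{ux}=C_xu^{-1}$, and therefore
$F(ux)=\kappa(u)F(x)$.

Put $f'=\int_KF\,d\mu$, so that $\|f'-f\|_2\le2\ep$. As $\mu$ is
invariant, $\kappa(u)f'=\int_{uK}F\,d\mu$ for $u\in U$. Hence
$$
\|\kappa(u)f'-f'\|_\infty\le\mu(uK\bigtriangleup K),
$$
which tends to $0$ as $u\to e$. So $f'$ is $G$-continuous, and Theorem
\ref{gtw} applies.
\end{proof}

Thus one nontrivial whirly action of $G$ prevents the classification of
all its free probability preserving actions. The theorem applies, for
instance, to Hilbert space \cite{GW} and to $C([0,1],\T)$ \cite{MS},
neither of which is therefore measure classifiable. For Fr\'echet spaces
there is a complete answer.

\begin{thm}
For a real separable Fr\'echet space $G$ the following are equivalent.
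\begin{enumerate}
\item $G$ is nuclear.
\item $G$ has a free continuous action by translations on $\T^\N$ which
is $\mu$-classifiable for every measure $\mu$.
\item $G$ is measure classifiable.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2).
By \cite{KK} we may assume that $G$ is a closed subspace of $\sbf^\N$,
with coordinates $g_{k,n}$. For $i=(m,k,n)$ with $1\le k\le m$ and
$n\ge1$ put
$$
\psi_i(g)=mn^mg_{k,n},\qquad p_m(g)=\sup_{k\le m,\ n}|\psi_{(m,k,n)}(g)|.
$$
The sets $\{p_m\le1\}$ form a base at $0$. Let $I$ be the set of indices,
let $\T=\R/\Z$, and let $G$ act on $\T^I\times\T^I$ by
$$
g(x,x')=(x+\psi(g),\,x'+\sqrt2\,\psi(g)).
$$
As in \cite{GW}, the second coordinate makes the action free.

Fix a measure $\mu$, an integer $m$ and $\eta>0$. For $\theta\in[0,1]$
let
$$
K_\theta=\{(x,x'):\|x_{(m,k,n)}-\theta\|\ge\eta n^{-2}
\text{ for all }k\le m,\ n\ge1\}.
$$
The average of $1-\mu(K_\theta)$ over $\theta$ is at most $4m\eta$. So
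$\mu(K_\theta)\ge1-4m\eta$ for some $\theta$. An element $u$ of
$U=\{p_{m+2}<\eta\}$ satisfies $|\psi_{(m,k,n)}(u)|<\eta n^{-2}$. Hence
along a $U$-chain in $K_\theta$ the lift of $x_{(m,k,n)}$ to
$(\theta,\theta+1)$ changes by exactly $\psi_{(m,k,n)}(u)$ at a step $u$.
The sum $g$ of the steps therefore satisfies $p_m(g)\le1$. Since $m$ and
$\eta$ are arbitrary, $\mu$ is still, and Theorem \ref{still} applies.

(2)$\Rightarrow$(3). Use Haar measure.

(3)$\Rightarrow$(1).
We recognize nuclearity through volume ratios, as in \cite{Ba}. Let $W$
be an absolutely convex open neighborhood of $0$, with gauge $p$. By
Theorem \ref{still} and Lemma \ref{cells} there are a compact set $K$
with $\mu(K)\ge1/2$ and an absolutely convex open neighborhood
$U\subset W$ such that the $U$-components of $K$ are $W$-small. Let $F$
be an $n$-dimensional subspace on which $p$ is a norm, and put
$$
r=r_F(U,W)=\bigl(\vol(U\cap F)/\vol(W\cap F)\bigr)^{1/n}.
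$$

Let $Q$ be a closed ball in $F$. By invariance and Fubini's theorem there
is $x$ such that the compact set $\{g\in Q:gx\in K\}$ has volume at least
$\vol(Q)/2$. Split this set into its components for steps in $U\cap F$.
These are compact and finite in number. By freeness each component $C$
satisfies $C-C\subset W$, so $\vol(C)\le\vol(W\cap F)$. The
Brunn--Minkowski inequality gives
$$
\vol\bigl(C+\tfrac12(U\cap F)\bigr)\ge(1+r/2)^n\vol(C).
$$
The sets on the left are disjoint and lie in $Q+\frac12(U\cap F)$.
Summing, and letting the radius of $Q$ tend to infinity, we get
$(1+r/2)^n\le2$. Thus $r\le2/n$. Iterating $k$ times we find
$U\subset W$ with $r_F(U,W)\le(2/n)^k$ for all $n$ and all such $F$.

Let $d_n(U,W)$ be the infimum of those $\del>0$ for which
$U\subset\del W+L$ for some subspace $L$ of dimension at most $n$. If
$0<\del<d_{n-1}(U,W)$, we can choose $x_1,\dots,x_n\in U$ with each $x_i$
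at $p$-distance at least $\del$ from the span of its predecessors. Then
$p$ is a norm on their span $F$. Compute volumes in the basis $(x_i)$.
The set $U\cap F$ contains the convex hull of the $\pm x_i$, of volume
$2^n/n!$. By the Hahn--Banach theorem there are functionals $\phi_i$ with
$|\phi_i|\le p$, $\phi_i(x_i)\ge\del$ and $\phi_i(x_j)=0$ for $j<i$. So
$\vol(W\cap F)\le(2/\del)^n$. It follows that $\del\le n\,r_F(U,W)$, and
hence
$$
d_{n-1}(U,W)\le2^kn^{1-k}.
$$
Thus for every $W$ and $k$ there is $U$ with $d_n(U,W)=O(n^{1-k})$. This
is Mityagin's criterion for nuclearity \cite[Section 9.4]{P}.
\end{proof}

\section{Further examples}

We show: (I) Gaussian measures are $S_\infty$-ergodic for their
Cameron--Martin translations. (II) The measure form of Theorem
\ref{hjorth}(b) is false.

\medskip

(I)\ Let $\mu$ be a centered Gaussian measure on a separable Banach space
$X$, and let its Cameron--Martin space $G$, with closed unit ball $B_G$,
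act by translations. Suppose that a positive set $B$ and $U\in\Ncal$ show
that $\mu$ is not locally whirly. Then for every $n$ we can split $B$
into $n$ Borel sets $B_i$ of equal measure, each a union of
$U$-components of $B$. If $2rB_G\subset U$, the sets $B_i+rB_G$ are
disjoint. With $\Phi$ the normal distribution function, the Gaussian
isoperimetric inequality \cite{Bo} gives
$$
n\,\Phi\bigl(\Phi^{-1}(\mu(B)/n)+r\bigr)\le1 .
$$
But the left side tends to infinity with $n$. So $\mu$ is
$S_\infty$-ergodic by Theorem \ref{whirly}. Together with the Gaussian
zero-one law this shows, for example, that a countable structure attached
measurably to a Brownian path, whose isomorphism type is unchanged by
shifts of finite energy, has almost surely a fixed isomorphism type.

\medskip

(II)\ Put $\omega=(1,\sqrt2)$ and give $\Q^2$ the discrete topology. Let
$G=(\Q^2)^\N\times\sbf$ act on $X=(\R^2)^\N$ by
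$$
((q,t)x)_n=x_n+q_n+t_n\omega .
$$
As $\Q^2\cap\R\omega=\{0\}$, the action is free, and so $E$ is Borel.

\begin{thm}
This relation $E$ is not $\mu$-classifiable for the product $\mu$ of
standard Gaussian measures. Nevertheless every $S_\infty$-ergodic measure
on $X$ is carried by countably many orbits.
\end{thm}

\begin{proof}
Let $W=\{(q,t):\sup_n|t_n|<1\}$, and let $U\in\Ncal$ and a positive set
$B$ be given. There are $n$ and $c>0$ such that $U$ contains every
$(q,t)$ which is supported on the coordinate $n$ and has $t_n=c$. Fixing
the other coordinates suitably, we get a section $B'\subset\R^2$ of $B$
of positive Lebesgue measure. The set $B'+\Q^2$ is conull. So there are
points $z_0,z_1,\dots\in B'$ with $z_i\in z_0+ic\,\omega+\Q^2$. They give
a $U$-chain in $B$ along which $t_n$ accumulates to $ic$. By freeness its
component is not $W$-small. Thus $\mu$ is not still.

Now let $\nu$ be $S_\infty$-ergodic, and put $\ell(z)=z_2-\sqrt2z_1$ for
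$z\in\R^2$. The sequence of countable sets $\ell(x_n)+\Q+\Q\sqrt2$ is an
invariant of the orbit of $x$, and it can be coded by a countable
structure in a Borel way. Hence $\nu$ is carried by countably many of its
level sets, which have the form
$$
Z=x^0+(\Q^2)^\N+(\R\omega)^\N .
$$
On $Z$ the coefficients of $\omega$ define a Borel reduction of $E$ to
the relation of Theorem \ref{s}. So $E$ is classifiable on almost all of
$Z$. By $S_\infty$-ergodicity, almost all of $Z$ lies in countably many
orbits.
\end{proof}

\medskip

\noindent{\bf Problems:}

1. Suppose that $G$ has a free probability preserving Borel action and
that all its Boolean actions have spatial models. Must $G$ be measure
classifiable?

2. Does every turbulent action of a Banach space carry a locally whirly
measure which vanishes on every orbit?

3. Can one prove in ZFC that some turbulent orbit relation has a
universally measurable reduction to $E_0^\N$?

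\end{document}
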